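\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{\bf Global dynamics of coupled phantom cosmology\\ with spatial curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a phantom scalar field with potential $V_0e^{-\lambda\phi}$ that exchanges energy with dark matter at the rate $Q=\frac b2\rho\dot\phi$, in Friedmann--Lema\^itre--Robertson--Walker (FLRW) space-time of any curvature. We prove that, for every $\lambda$ and every $b\ne0$, each solution converges to a critical point in both time directions. Closed universes with infinitely many bounces exist if and only if $b=0$. We list the attractors for all $\lambda$ and all $b\neq0$, and we give necessary and sufficient conditions for the phantom-dominated state to attract almost every solution. Curvature changes the list. For $b^2<2$ and $\lambda/b<-1$, an open set of closed universes avoids the Big Rip and coasts forever.
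\end{abstract}

\section{Introduction}

An interaction between dark energy and dark matter might explain why their densities are comparable today \cite{Wang}, and a phantom field allows an equation of state below $-1$ \cite{Caldwell}. For an exponential potential and an exponential coupling, the critical points of the flat model and their linear stability are well known \cite{GNST,LS}. They have recently been re-examined in compact variables \cite{PHL,LSHP}. Patil and Panda \cite{PP} added spatial curvature. They found five critical points, A to E, and showed that the phantom-dominated point E is a local late-time attractor in a range of parameters. Their later study \cite{PP2} addresses observational constraints.

Local stability does not decide the fate of a given universe. The Hubble-normalized phase space of a phantom field is unbounded, and it breaks down at $H=0$. Closed models are the main difficulty, because curvature can reverse an expansion and negative kinetic energy can reverse a contraction. Closed universes with an uncoupled ghost field are known to oscillate forever \cite{BKM,BT}, so periodic or chaotic solutions might coexist with the local attractors. Global results are available for canonical fields: for flat models with a fluid \cite{ALU}, for closed models with an uncoupled fluid \cite{CG}, and for multi-exponential potentials \cite{STT}. We know of no such result for the closed, coupled phantom model.

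In this work we solve the global problem for the model of \cite{PP}, for all parameters with nonzero coupling and all three signs of curvature. No assumption is made on the sign of $H$ or on the size of the initial data. Several of our tools are standard: exponent vectors \cite{CNV,STT}, compact normalizations \cite{CG,LSHP} and monotone functions \cite{WE,ALU}. The main new step concerns closed models with $\lambda/b<-1$. There we construct an orbit running from a big bang to a big crunch, and we use it to build a monotone function that excludes recurrence. The idea of dividing a configuration space by an orbit that cannot be recrossed comes from transition state theory \cite{PePo}.

Section \ref{s2} sets up the model. Section \ref{s3} describes the critical points, states and proves the classification, and discusses its cosmological meaning. We conclude in Section \ref{s4}. The eigenvalues are derived in the Appendix.

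\section{Coupled dark sector model}\label{s2}

Let $a$ be the scale factor, $H=\dot a/a$, and let $\epsilon$ be the curvature constant, positive for a closed universe. With $8\pi G=1$, the field equations are
\begin{equation}\label{field}
\begin{aligned}
3H^2&=\rho-\tfrac12\dot\phi^2+V-\frac{3\epsilon}{a^2}, &
2\dot H+3H^2&=\tfrac12\dot\phi^2+V-\frac{\epsilon}{a^2},\\
\ddot\phi+3H\dot\phi&=-\lambda V-\tfrac b2\rho, &
\dot\rho+3H\rho&=-\tfrac b2\rho\dot\phi .
\end{aligned}
\end{equation}
Here $V=V_0e^{-\lambda\phi}>0$, and $\rho>0$ is the dark matter density. In the variables
\[
x=\frac{\dot\phi}{\sqrt6H},\qquad y=\frac{\sqrt V}{\sqrt3H},\qquad \Omega_m=\frac{\rho}{3H^2},\qquad \Omega_k=-\frac{\epsilon}{a^2H^2},
\]
Eq.~\eqref{field} is exactly the autonomous system of \cite{PP}, with $b=2\beta-k$. We write $\omega_{\rm eff}=-1-\frac23\dot H/H^2$. The map $(\phi,\lambda,b)\mapsto(-\phi,-\lambda,-b)$ is a symmetry. In the proofs we therefore take $b>0$, except in Proposition \ref{p0}, where $b=0$.

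\subsection{Vector representation of the model}

Put $\gamma=\sqrt{3/2}\,\lambda$ and $\mu=\sqrt{3/8}\,b$. We attach a plane vector to each source:
\[
\varrho_1=\frac V3,\ \ \alpha_1=(3,\gamma);\qquad
\varrho_2=\frac\rho3,\ \ \alpha_2=(\tfrac32,\mu);\qquad
\varrho_3=-\frac{\epsilon}{a^2},\ \ \alpha_3=(2,0).
\]
With $U=(H,-\dot\phi/\sqrt6)$, Eq.~\eqref{field} becomes
\begin{equation}\label{vec}
|U|^2=\sum_i\varrho_i,\qquad \dot U+3HU=\sum_i\varrho_i\alpha_i,\qquad
\dot\varrho_i=2(\alpha_i\cdot U-3H)\varrho_i .
\end{equation}
The norm is Euclidean because the field is a phantom. Components carry the subscripts $H$ and $\phi$, and $u\wedge v=u_Hv_\phi-u_\phi v_H$. Define
\[
d=\alpha_1-\alpha_2,\qquad n=\alpha_2-\alpha_3,\qquad e=(\mu,\tfrac12),\qquad r=|e|=|n|,\qquad \Delta=\mu+\tfrac\gamma2 .
\]
The sign of $\Delta$ is that of $1+\lambda/b$. We shall use the products
\begin{equation}\label{dict}
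\begin{gathered}
d\cdot\alpha_1=\tfrac34[6-\lambda(b-2\lambda)],\qquad
d\cdot\alpha_2=\tfrac38[6-b(b-2\lambda)],\qquad d\cdot\alpha_3=3,\\
n\cdot\alpha_2=\mu^2-\tfrac34=\tfrac38(b^2-2),\qquad n\cdot\alpha_3=-1,\\
e\cdot n=0,\qquad e\cdot\alpha_2=e\cdot\alpha_3=2\mu,\qquad e\cdot d=-\,n\wedge d=\Delta .
\end{gathered}
\end{equation}

\section{Dynamical system approach}\label{s3}

Let $R^2=\varrho_1+\varrho_2$ and $d\tau=R\,dt$, and introduce
\[
q=\frac UR,\qquad \theta=\frac{V}{V+\rho},\qquad \kappa=\frac{\epsilon}{a^2R^2}=1-|q|^2,\qquad w=d\cdot q .
\]
Write $G=\alpha_2+\theta d$ and $N=N(\theta)=G-\alpha_3=n+\theta d$. With a prime for $d/d\tau$, Eq.~\eqref{vec} gives
\begin{equation}\label{sys}
q'=N+|q|^2\alpha_3-(G\cdot q)q,\qquad \theta'=2\theta(1-\theta)w .
\end{equation}
It follows that
\begin{equation}\label{aux}
\kappa'=-2\kappa\,N\cdot q,\qquad
w'+(G\cdot q)w=d\cdot N+3|q|^2,\qquad
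q_\phi'+(G\cdot q)q_\phi=N_\phi .
\end{equation}
Closed solutions fill the interior of the compact cylinder
\[
X=\{|q|\le1,\ 0\le\theta\le1\},
\]
and flat solutions lie on its lateral surface $|q|=1$. The lateral surface and the two end faces are invariant. The system is regular at $H=0$. Where $q_H\neq0$ we recover $x=-q_\phi/q_H$, $y^2=\theta/q_H^2$ and $\Omega_k=-\kappa/q_H^2$.

Open solutions have $|q|>1$. To compactify them we normalize by $|U|$ instead of $R$. Put $\tilde q=U/|U|$, $\eta_i=\varrho_i/|U|^2$ and $\tilde G=\sum\eta_i\alpha_i$. In the time $d\tilde\tau=|U|\,dt$,
\begin{equation}\label{open}
\frac{d\tilde q}{d\tilde\tau}=\tilde G-(\tilde G\cdot\tilde q)\tilde q,\qquad
\frac{d\eta_i}{d\tilde\tau}=2\eta_i(\alpha_i-\tilde G)\cdot\tilde q .
\end{equation}
This is a flow on the product of a circle and a triangle. It is equivalent to \eqref{sys} wherever $\eta_3<1$.

On each compact phase space, $\ln a$, $\phi$ and the logarithm of the normalizing factor have bounded derivatives. The full range of $\tau$, or of $\tilde\tau$, therefore corresponds to a maximal solution of \eqref{field}. Time reversal acts as $(\tau,q)\mapsto(-\tau,-q)$, so it suffices to study the future.

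\subsection{Critical points and phase space analysis}

At a critical point of \eqref{sys}, either $\kappa=0$ or $N\cdot q=0$. If $\kappa=0$, then $q=\pm G/|G|$, and $\theta$ is $0$, $1$ or the root of $d\cdot G=0$. If $N\cdot q=0$, then $|N|^2+|q|^2\alpha_3\cdot N=0$. This is impossible for $\theta=1$, and it gives $q=\pm e$ for $\theta=0$. For $0<\theta<1$ we also need $d\cdot q=0$, which forces $\Delta=0$. In that case $d=-3n$, and there is a curve of critical points. The system \eqref{open} adds the Milne point.

The result is Table \ref{t1}, with the labels A--E of \cite{PP}. Each of A--E has a contracting mirror image, obtained by reversing $q$. The letters alone denote the expanding points.

\begin{table}[ht]
\centering\small
\begin{tabular}{clll}
\toprule
Point & Location & Existence & $\omega_{\rm eff}$\\
\midrule
A & $\eta_3=1$, $\tilde q=(1,0)$ & open & $-1/3$\\
B & $\theta=0$, $q=e$, $\kappa=\frac34-\mu^2$ & closed if $b^2<2$, open if $b^2>2$ & $-1/3$\\
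C & $\theta=0$, $q=\alpha_2/|\alpha_2|$ & always & $-b^2/6$\\
D & $d\cdot G=0$, $q=G/|G|$ & $d\cdot\alpha_2<0<d\cdot\alpha_1$ & $-b/(b-2\lambda)$\\
E & $\theta=1$, $q=\alpha_1/|\alpha_1|$ & always & $-1-\lambda^2/3$\\
F$_p$ & $\theta=(1-p^2)/3$, $q=pe$, $|p|<1$ & $\lambda=-b$ & $-1/3$ for $p\ne0$\\
\bottomrule
\end{tabular}
\caption{Critical points. The point F$_0$ is an Einstein static universe.}\label{t1}
\end{table}

\textbf{Point A} has eigenvalues $-2$, $2$ and $-1$, and is a saddle.

\textbf{Point B} has the eigenvalue $2\Delta$ and the two roots of $z^2+2\mu z+2\kappa=0$. It is a saddle in open models. In closed models it is a sink if $\Delta<0$ and a saddle if $\Delta>0$.

\textbf{Point C} has eigenvalues $-|\alpha_2|$, $2d\cdot\alpha_2/|\alpha_2|$ and $-2n\cdot\alpha_2/|\alpha_2|$. The last belongs to the curvature direction and is absent in flat models.

\textbf{Point D} has, within the flat surface, the two roots of $z^2+|G|z-2\theta(1-\theta)|d|^2=0$. One is positive and one is negative, so D is always a saddle.

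\textbf{Point E} has eigenvalues $-|\alpha_1|$ and $-2d\cdot\alpha_1/|\alpha_1|$, together with $-2(3+\gamma^2)/|\alpha_1|$ in the curvature direction.

\textbf{Points F$_p$} have the eigenvalue $0$ and the two roots of
\[
z^2+2\mu pz+2[p^2(1+r^2)-2r^2]=0 .
\]
One root has positive real part if $p\le0$, or if $r\ge1$, that is $b^2\geq2$. Open F$_p$ exist only for $r>1$.

Mirror images have the opposite eigenvalues, so each of them has an unstable direction. We can now state the main result. ``Almost every'' refers to Lebesgue measure on the phase space of the given sign of curvature.

\begin{theorem}\label{main}
Let $\lambda\in\mathbb R$ and $b\ne0$.
\begin{enumerate}
\item[(a)] Every closed, flat or open solution of \eqref{field} converges to a single critical point in the future, and to a single critical point in the past. Unless the solution is the static one F$_0$, the function $H$ has finitely many zeros.
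\item[(b)] Almost every solution converges in the future to a state whose condition in Table \ref{t2} holds. Each such state attracts a set of solutions of positive measure. The family F is counted as one state.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{clll}
\toprule
State & Flat & Open & Closed\\
\midrule
E & $\lambda(b-2\lambda)<6$ & $\lambda(b-2\lambda)<6$ & $\lambda(b-2\lambda)<6$\\[2pt]
C & $b(b-2\lambda)>6$ & $b^2>2$ and & $b^2\ge2$ and either\\
  & & $b(b-2\lambda)>6$ & $b(b-2\lambda)>6$ or $\lambda=-b$\\[2pt]
B & never & never & $b^2<2$ and $\lambda/b<-1$\\[2pt]
F & never & never & $b^2<2$ and $\lambda=-b$\\
\bottomrule
\end{tabular}
\caption{Necessary and sufficient conditions for a state to attract a set of positive measure.}\label{t2}
\end{table}

The proof occupies the next four subsections. We write $\mathcal O$ for the future limit set of a solution. It is compact, connected and invariant. For curved solutions we also use
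\begin{equation}\label{Pi}
\Pi=\frac{\theta(1-\theta)^2}{\kappa^3},\qquad (\ln|\Pi|)'=2(d+3n)\cdot q=4\Delta q_\phi .
\end{equation}
If $\Delta=0$, then $\Pi$ is a nonzero constant along each such solution. Each level set of $\Pi$ then contains only finitely many F$_p$. Indeed, they solve $\theta(1-\theta)^2=\Pi[1-(1-3\theta)r^2]^3$, and this polynomial equation is not an identity, since it fails at $\theta=1$.

\subsection{Flat and open universes}

\begin{lemma}\label{l1}
Every flat or open solution converges to a critical point.
\end{lemma}

\begin{proof}
Flat solutions are the solutions of \eqref{open} with $\eta_3=0$. Along \eqref{open},
\[
\frac{d}{d\tilde\tau}(\tilde G\cdot\tilde q)=2\sum_i\eta_i\big[(\alpha_i-\tilde G)\cdot\tilde q\big]^2+(\tilde G\wedge\tilde q)^2 .
\]
The right side vanishes only at critical points. By LaSalle's principle, $\mathcal O$ consists of critical points. Only finitely many are available; for open solutions with $\Delta=0$ this follows from \eqref{Pi}. Since $\mathcal O$ is connected, it is a single point.
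\end{proof}

\subsection{Closed universes: the boundary and the range $\lambda/b\ge-1$}

Put $\nu=n\cdot\alpha_2/(2r^2)$ and $L=(e\cdot q)(1-\theta)^{\nu-1/2}\kappa^{-\nu}$. Then
\begin{align}
(G\cdot q)'&=2\theta(1-\theta)w^2+(G\wedge q)^2+\kappa\,G\cdot N,\label{Gq}\\
L'&=(1-\theta)^{\nu-1/2}\kappa^{-\nu}\Big[\frac{2\mu}{r^2}(n\cdot q)^2+\Delta\theta\Big].\label{L}
\end{align}
Eq.~\eqref{Gq} follows from \eqref{sys} and $|G|^2-(G\cdot q)^2=\kappa|G|^2+(G\wedge q)^2$. For \eqref{L}, note that
\[
(e\cdot q)'=\Delta\theta+2\mu|q|^2-(G\cdot q)(e\cdot q).
\]
The weight in $L$ has logarithmic derivative $\theta w+2\nu\,n\cdot q$, and $\alpha_2-2\nu n=2\mu e/r^2$. These three relations give \eqref{L}.

We use a known consequence of the internal chain transitivity of limit sets \cite[Cor.~5.6 and Prop.~6.4]{Benaim}.

\begin{quote}
$(*)$ Let $\mathcal O$ lie in a compact invariant set $M$, and let $\Lambda\subset M$ be compact and invariant. Suppose that a continuous function on $M$ is constant along orbits in $\Lambda$, is strictly increasing along all other orbits in $M$, and takes finitely many values on $\Lambda$. Then $\mathcal O\subset\Lambda$.
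\end{quote}

\begin{lemma}\label{l2}
If a closed solution has no limit point in the interior of $X$, it converges to a critical point.
\end{lemma}

\begin{proof}
We have $\mathcal O\subset\partial X$. By \eqref{Gq}, $G\cdot q$ increases strictly along nonconstant orbits on the lateral surface. The same holds on the face $\theta=1$, where $G\cdot N=3+\gamma^2$.

On the face $\theta=0$ we have $G\cdot N=\mu^2-\frac34$. If $\mu^2\ge\frac34$, then $G\cdot q$ increases strictly there too. In the case of equality, this holds because $(\alpha_2\wedge q)'=2\mu\kappa\neq0$ whenever $\alpha_2\wedge q=0$ and $\kappa>0$. Now apply $(*)$ with $M=\partial X$ and with $\Lambda$ the finite set of critical points in $\partial X$.

If $\mu^2<\frac34$, then $\nu<0$. On the face $\theta=0$, the function $L$ is then continuous and vanishes on the rim. Extend it by zero to the rest of $\partial X$. By \eqref{L}, it increases strictly along nonconstant orbits in the open face, since $n\cdot q\equiv0$ would make both $|q|$ and the direction of $q$ constant. By $(*)$ and connectedness, $\mathcal O$ is B, or its mirror image, or a subset of the union of the lateral surface and the face $\theta=1$. In the last case, apply $(*)$ to $G\cdot q$ on that union.
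\end{proof}

It remains to study interior limit points. A function that is continuous in the interior of $X$, and eventually monotone along a solution, is constant on the interior part of $\mathcal O$. It is then constant along the whole orbit of any interior limit point.

\begin{lemma}\label{l3}
If $\Delta\ge0$, every closed solution converges to a critical point.
\end{lemma}

\begin{proof}
By \eqref{L}, $L$ is nondecreasing, so $L'\equiv0$ along the orbit of an interior limit point. This is impossible for $\Delta>0$. For $\Delta=0$ it gives $n\cdot q\equiv0$. Then $w=N\cdot q=0$, so the orbit is constant and equals some F$_p$. By \eqref{Pi}, only finitely many F$_p$ are available. Hence $\mathcal O$ is a single F$_p$ or has no interior point, and Lemma \ref{l2} completes the proof.
\end{proof}

\subsection{Closed universes in the range $\lambda/b<-1$}

In this subsection $\delta=-\Delta>0$, so $\gamma<-2\mu$, and $L$ need not be monotone. We have $N\wedge d=\delta$ for every $\theta$. The Binet--Cauchy identity gives, for all vectors $u$ and $v$,
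\begin{equation}\label{BC}
(u\cdot N)(v\cdot d)-(u\cdot d)(v\cdot N)=\delta\;u\wedge v .
\end{equation}

The component $N_\phi=\mu+\theta(\gamma-\mu)$ decreases with $\theta$ and vanishes at $\theta_-=\mu/(\mu-\gamma)<\frac13$. The product $d\cdot N$ increases with $\theta$ and vanishes at
\begin{equation}\label{theta0}
\theta_0=-\frac{d\cdot n}{|d|^2}=\frac{2+b(b-2\lambda)}{6+(b-2\lambda)^2}.
\end{equation}
At $\theta_-$ we have $d\cdot N=\frac34(3\theta_--1)<0$. At $\theta=\frac13$ we have $d\cdot N=\frac23(\gamma-\mu)\Delta>0$. Hence $0<\theta_-<\theta_0<\frac13$. Fix a number $\theta_+\in(\theta_0,\frac13)$.

Consider the cone $K=\{q:\ q_\phi\le0,\ d\cdot q\le0\}$. It is spanned by $(-1,0)$ and $(\gamma-\mu,-\frac32)$. The products of these two vectors with $N$ are $(1-3\theta)/2$ and $\delta$. So there is a constant $c>0$ such that
\begin{equation}\label{cone}
N(\theta)\cdot q\ge c|q|\qquad\text{for } q\in K,\ \ 0\le\theta\le\theta_+ .
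\end{equation}

\begin{lemma}\label{l4}
There is a solution $\Gamma$ with $q(0)=0$ and $\theta(0)\in(\theta_-,\theta_0)$ such that $q(\tau)$ lies in the interior of $K$ for all $\tau>0$.
\end{lemma}

\begin{proof}
Start from $q(0)=0$ and $\theta(0)=\vartheta\in(\theta_-,\theta_0)$. The quotient $q(\tau)/\tau$ is continuous in $(\tau,\vartheta)$ up to $\tau=0$. There it equals $N(\vartheta)$, which is interior to $K$. While $q$ remains in $K$, the variable $\theta$ does not increase, and $|q|$ increases by \eqref{aux} and \eqref{cone}. At a first return to $\partial K$, exactly one of $q_\phi$ and $w$ therefore vanishes.

Such a return is transversal. Suppose that $q_\phi=q_\phi'=0$ and $w<0$. Then \eqref{aux} gives $q_\phi''=(\gamma-\mu)\theta'>0$. Suppose instead that $w=w'=0$ and $q_\phi<0$. Then $\theta'=0$ and $w''=6\kappa N\cdot q>0$. In either case the solution was outside $K$ just before, which is a contradiction. The values of $\vartheta$ that exit through $q_\phi=0$, and those that exit through $w=0$, thus form two disjoint open sets.

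Both sets are nonempty. For $\vartheta=\theta_-$ we have $w/\tau<0$ on some interval $[0,\tau_1]$. On $(0,\tau_1]$, therefore, $\theta<\theta_-$ and $N_\phi>0$, and \eqref{aux} gives $q_\phi(\tau_1)>0$. By continuity, slightly larger values of $\vartheta$ exit through $q_\phi=0$. For $\vartheta=\theta_0$ we have $q_\phi/\tau<0$ near $\tau=0$. Also $w=w'=w''=0$ and $w'''=6|N|^2>0$ at $\tau=0$. So slightly smaller values of $\vartheta$ exit through $w=0$.

The interval $(\theta_-,\theta_0)$ is connected, so some $\vartheta$ belongs to neither set.
\end{proof}

By time reversal, $q$ is odd and $\theta$ is even along $\Gamma$. This solution expands from $a=0$, comes to rest, and retraces its path. Define on the interior of $X$
\[
s=-\tfrac12\ln\kappa\ge0,\qquad Z=\tfrac12\ln\frac{\theta}{1-\theta},\qquad\text{so that}\qquad s'=N\cdot q,\quad Z'=w .
\]
By \eqref{cone}, $s$ increases from $0$ to $\infty$ along the half $\tau\ge0$ of $\Gamma$. We use $s$ as a parameter on this half, and write $\theta_*(s)$, $Z_*(s)$, $N_*(s)$ and $T(s)$ for the values of $\theta$, $Z$, $N$ and $q/|q|$.

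These functions are smooth on $[0,\infty)$. Near $\tau=0$ they extend to analytic functions of $\tau^2$, and $s=\frac12|N|^2\tau^2+O(\tau^4)$. Moreover
\begin{equation}\label{T}
T_\phi\le0,\qquad T\cdot d\le0,\qquad T\cdot N_*\ge c,\qquad \frac{dZ_*}{ds}=\frac{T\cdot d}{T\cdot N_*}.
\end{equation}
For an arbitrary interior point of $X$, set
\[
Y=Z-Z_*(s),\qquad J=T(s)\wedge q .
\]
Since $s$ determines $|q|$, the set $Y=J=0$ is exactly $\Gamma$.

\begin{lemma}\label{l5}
Along any closed solution, $J'$ has the sign of $Y$ whenever $J=0$, and $Y'$ has the sign of $J$ whenever $Y=0$. Consequently $YJ$ vanishes at most once on every orbit other than $\Gamma$, and the region $\{Y<0,\ J<0\}$ is future invariant.
\end{lemma}

\begin{proof}
Write $dT/ds=\sigma(s)T^\perp$, where $T^\perp=(-T_\phi,T_H)$. If $J=0$, then $q=\pm|q|T$, and \eqref{sys} gives
\[
J'=T\wedge\big(N+|q|^2\alpha_3\big)-\sigma|q|^2\,T\cdot N .
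\]
For fixed $s$, the right side is an affine function of $\theta$. It vanishes at $\theta=\theta_*(s)$, because $J\equiv0$ on $\Gamma$. Therefore
\[
\sigma|q|^2=\frac{T\wedge N_*-2|q|^2T_\phi}{T\cdot N_*},\qquad
J'=(\theta-\theta_*)\big[T\wedge d-\sigma|q|^2\,T\cdot d\big].
\]
Substitute the first relation into the second, and use \eqref{BC} with $u=T$ and $v=T^\perp$. This gives
\begin{equation}\label{key}
J'=(\theta-\theta_*)\,\frac{\delta+2|q|^2\,T_\phi\,(T\cdot d)}{T\cdot N_*}\qquad\text{when } J=0 .
\end{equation}
The fraction is positive by \eqref{T}, and $\theta-\theta_*$ has the sign of $Y$.

If $Y=0$, then $N=N_*$. Now \eqref{T} and \eqref{BC} give $Y'=\delta J/(T\cdot N_*)$. It follows that $(YJ)'>0$ at every zero of $YJ$ outside $\Gamma$, which proves the last two claims.
\end{proof}

\begin{lemma}\label{l6}
If $\Delta<0$, every closed solution converges to a critical point.
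\end{lemma}

\begin{proof}
By Lemma \ref{l2}, it suffices to exclude interior limit points. The orbit $\Gamma$ has none, because $s\to\infty$ along it. Suppose that another solution has an interior limit point $P$.

\emph{Step 1: eventually $\theta\le\theta_0$.} Suppose that $\theta>\theta_0$ at arbitrarily late times. If $w\ge0$ at one of these times, then \eqref{aux} keeps $w>0$ afterwards. Otherwise $\theta$ decreases whenever it exceeds $\theta_0$, so it exceeds $\theta_0$ at all times. In both cases $\theta$ is eventually monotone, with a limit at least $\theta_0$.

Along the orbit of $P$ we then have $w\equiv0$ and $d\cdot N\ge0$. By \eqref{aux}, $q\equiv0$, and so $N=0$. This contradicts $N\wedge d=\delta$.

\emph{Step 2: a monotone function.} Choose a smooth nondecreasing map $\chi:[0,1]\to[0,\theta_+]$ with $\chi(\theta)=\theta$ for $\theta\le\theta_0$. On the half-plane $s\ge0$, consider the scalar equation
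\begin{equation}\label{leaf}
\frac{dZ}{ds}=f(s,Z):=\frac{T(s)\cdot d}{T(s)\cdot N(\chi(\theta))},\qquad \theta=\frac1{1+e^{-2Z}} .
\end{equation}
By \eqref{cone}, $f$ is smooth and bounded. Also $\partial_Zf\le0$, because $dN/d\theta=d$. One solution of \eqref{leaf} is $Z_*$.

Let $\Upsilon(s,Z)$ be the value at $s=0$ of the solution through $(s,Z)$. Then $\Upsilon$ is smooth, $\partial_Z\Upsilon>0$ and $\partial_s\Upsilon=-f\,\partial_Z\Upsilon$. Since $\partial_Zf\le0$, the distance between two solutions of \eqref{leaf} does not increase with $s$. Hence
\begin{equation}\label{strip}
|Y|\le|\Upsilon-Z_*(0)| .
\end{equation}
Along \eqref{sys}, in the region $\theta\le\theta_0$, Eq.~\eqref{BC} gives
\[
\Upsilon'=\partial_Z\Upsilon\,\big(w-f\,N\cdot q\big)=\frac{\delta\,\partial_Z\Upsilon}{T\cdot N}\,J .
\]
By Lemma \ref{l5}, $J$ eventually has a fixed sign, so $\Upsilon$ is eventually monotone. Thus $J\equiv0$ along the orbit of $P$. Then $Y\equiv0$ along it by \eqref{key}, so this orbit is $\Gamma$. We conclude that $\Gamma\subset\mathcal O$ and $\Upsilon\to Z_*(0)$. By \eqref{strip}, $Y\to0$.

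\emph{Step 3: no solution accumulates on $\Gamma$.} Since $\Gamma\subset\mathcal O$, we have $\liminf s=0$ and $\limsup s=\infty$. So $s$ has local maxima at times $\tau_j\to\infty$ with $s(\tau_j)\ge1$. At these times $N\cdot q=0$. Eq.~\eqref{BC} with $u=N$ and $v=q$ then gives
\[
|w(\tau_j)|=\frac{\delta|q|}{|N|}\ge c_1>0,
\]
with $c_1$ independent of $j$. Now $Y'=w-(dZ_*/ds)\,N\cdot q$. The factor $dZ_*/ds$ is bounded by \eqref{T}. The functions $w$ and $N\cdot q$ have bounded derivatives, because $X$ is compact. Hence $|Y'|\ge c_1/2$ on an interval of fixed length after each $\tau_j$. This contradicts $Y\to0$.
\end{proof}

\subsection{The attractors}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Convergence follows from Lemmas \ref{l1}, \ref{l3} and \ref{l6} and time reversal. At every critical point except F$_0$, the first component of $q$, or of $\tilde q$, is nonzero. So $H$ has a fixed sign near any such limit.

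Suppose that a nonconstant solution tends to F$_0$. Then $\Pi=4/27$ along it. Since $\theta(1-\theta)^2$ attains its maximum $4/27$ at $\theta=\frac13$, we get $|q|^2=O((\theta-\frac13)^2)$. Moreover $\theta\ne\frac13$ throughout, for otherwise $q=0$ and the solution is F$_0$. At a zero of $q_H$ we have $q_H'=(3\theta-1)/2+2|q|^2$. At late times this has the fixed sign of $\theta-\frac13$, so there is at most one late zero.

The same reasoning applies to the past. Solutions are analytic, so $H$ has finitely many zeros in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Consider a critical point that has an eigenvalue with positive real part. By the centre-stable manifold theorem \cite[Thm.~III.7]{Shub}, the orbits that stay forever in a small neighbourhood of it lie on a $C^1$ submanifold of positive codimension. Countably many such neighbourhoods cover all critical points of this kind. Pulling back by the flow at integer times shows that, together, these points attract a null set.

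By (a), almost every solution therefore tends to one of the following:
\begin{itemize}
\item E, with $d\cdot\alpha_1\ge0$;
\item C, with $d\cdot\alpha_2\le0$ and, in curved models, $b^2\ge2$;
\item B, in closed models with $b^2<2$ and $\Delta\le0$;
\item some F$_p$ with $p>0$, in closed models with $b^2<2$ and $\Delta=0$.
\end{itemize}
When the inequalities are strict, E, C and B are hyperbolic sinks and attract open sets. It remains to treat the cases of equality.

For a constant vector $j$, Eq.~\eqref{sys} gives
\begin{equation}\label{j}
(j\cdot q)'+(G\cdot q)(j\cdot q)=j\cdot G-\kappa\,j\cdot\alpha_3 .
\end{equation}
Near E and C, the coefficient $G\cdot q$ is bounded below by a positive constant. Suppose that the right side of \eqref{j} is bounded below by an integrable function. Variation of constants then shows that $\int^\tau j\cdot q$ is bounded below. This excludes convergence in three cases.
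\begin{enumerate}
\item \emph{E with $d\cdot\alpha_1=0$.} Take $j=-d$. The right side is $(1-\theta)|d|^2+3\kappa$, and $\kappa$ would decay exponentially. But $j\cdot q=-Z'$, and convergence requires $Z\to+\infty$.
\item \emph{C with $d\cdot\alpha_2=0$, and either $\epsilon\le0$ or $b^2>2$.} Take $j=d$. The right side is $\theta|d|^2-3\kappa$, and $\kappa$ is nonpositive or would decay exponentially. But $j\cdot q=Z'$, and convergence requires $Z\to-\infty$.
\item \emph{C with $b^2=2$ and $d\cdot\alpha_2<0$, in open models.} Take $j=-n$. The right side is $|\kappa|-\theta\,n\cdot d$, and $\theta$ would decay exponentially. But $2j\cdot q$ is the derivative of $\ln[|\kappa|/(1-\theta)]$, which would have to tend to $-\infty$.
\end{enumerate}
Also, no solution tends to B when $\Delta=0$, because $\Pi$ vanishes at B.

The cases left are closed models with $b^2=2$ and $\Delta\le0$, and closed models with $b^2<2$ and $\Delta=0$. (For $b^2=2$, the conditions $d\cdot\alpha_2\le0$ and $\Delta\le0$ are equivalent.) In these cases there is a nonempty, open, future-invariant region on which $\theta<\frac13$. For $\Delta<0$ it is $\{Y<0,\ J<0\}$, by Lemma \ref{l5}. For $\Delta=0$ it is $\{\theta<\frac13,\ \Pi<\frac4{27}\}$, because $\Pi\ge\frac4{27}$ when $\theta=\frac13$.

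No solution in this region tends to E. Almost all of them therefore tend to the only other candidate, which is C for $b^2=2$ and F for $b^2<2$. Translating the conditions by \eqref{dict} gives Table \ref{t2}.
\end{proof}

\subsection{Cosmological significance of the model}

We first determine when the local attractor of \cite{PP} is the generic fate of the universe.

\begin{corollary}\label{c1}
Let $b\ne0$. The point E attracts almost every solution if and only if
\[
\begin{array}{ll}
b(b-2\lambda)\le6 & \text{in flat models},\\
b(b-2\lambda)\le6\ \text{ or }\ b^2\le2 & \text{in open models},\\
b(b-2\lambda)\le6\ \text{ and }\ \lambda/b>-1 & \text{in closed models}.
\end{array}
\]
\end{corollary}

\begin{proof}
These conditions say that no other entry in the relevant column of Table \ref{t2} applies. For closed models, note two implications. If $b^2<2$ and $b(b-2\lambda)>6$, then $\lambda/b<-1$. If $b^2\ge2$ and $\lambda/b<-1$, then $b(b-2\lambda)>6$.
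\end{proof}

All three conditions hold when $\lambda b\ge0$ and $0<b^2\le6$. For $\lambda\ne0$, convergence to E gives $\dot H/H^2\to\lambda^2/2$, which is a Big Rip in finite time.

For other parameters the sign of the curvature matters. Take $b=1$ and $\lambda=-2$. Almost every flat or open universe then ends in a Big Rip. An open set of closed universes tends instead to B, where $\Omega_k=1-2/b^2$ and $\dot a^2\to\epsilon b^2/(2-b^2)$, so they coast for infinite time. For $b=1$ and $\lambda=-3$ all three lists differ. Open models have only E, flat models have E and C, and closed models have E and B.

The theorem has two further consequences. First, no accelerating state with positive densities of both dark energy and dark matter attracts a set of positive measure. At C the dark energy density is negative, and B and F do not accelerate. In particular D cannot ease the coincidence problem, as was suggested in \cite{PP}. The stability region drawn there for D contains no point with $V>0$ and $\rho>0$. This agrees with the conclusion of \cite{LS} for flat models.

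Second, by time reversal, almost every solution starts by contracting from infinite size and has no big bang. It bounces a finite number of times. In flat and open models it bounces exactly once, since $d\tilde q_H/d\tilde\tau=\tilde G_H>0$ whenever $H=0$.

Even when two attractors compete, a simple test on the data can decide the outcome.

\begin{corollary}\label{c2}
Let $b\ne0$, with any curvature, and define $\theta_0$ by \eqref{theta0}. Suppose that, at one instant, $V/(V+\rho)>\theta_0$ and $\frac{d}{dt}(V/\rho)\ge0$. Then the solution converges to E.
\end{corollary}

\begin{proof}
By \eqref{aux}, $w$ is positive afterwards, so $\theta$ and $d\cdot N>0$ increase. This excludes B and C, where $\theta=0$. It excludes D and F, where $d\cdot N\le0$. The mirror images of these points are excluded in the same way. The mirror images of E and A have $d\cdot q<0$ and $d\cdot\tilde q<0$ respectively; for E we use $d\cdot\alpha_1=d\cdot N(1)+3>0$. Finally, near A the variable $\eta_1$ grows exponentially, so it cannot tend to zero. Theorem \ref{main}(a) leaves only E.
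\end{proof}

For small $\lambda$ and $b$ the threshold $\theta_0$ is close to $\frac13$, well below the present dark energy fraction of about $0.7$.

Finally, the hypothesis $b\ne0$ in Theorem \ref{main} cannot be dropped. The next statement adds a potential to cyclic ghost universes of the kind found in \cite{BKM,BT}.

\begin{proposition}\label{p0}
For $b=0$ and every $\lambda$, there are closed solutions that bounce infinitely often.
\end{proposition}

\begin{proof}
We may take $\gamma\ge0$. Put $u=\ln a$, $v=-\phi/\sqrt6$ and $d\zeta=dt/a^3$. Let $W=a^6V/3=W_0e^{6u+2\gamma v}$ and $h(u)=M_0e^{3u}-\epsilon e^{4u}$, where $M_0=a^3\rho/3$ is constant. Then \eqref{vec} reads
\[
u_\zeta^2+v_\zeta^2=h+W,\qquad u_{\zeta\zeta}=\tfrac12h_u+3W,\qquad v_{\zeta\zeta}=\gamma W .
\]
After a shift of $\phi$ we may start at $v=0$. The number $W_0$ can then be made as small as we wish, by the choice of the initial field value if $\gamma>0$, and by a rescaling of the initial $a$ and $\rho$ if $\gamma=0$.

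Choose $c>0$ with $c^2<\max h$. Start at the maximum point of $h$, with $v_\zeta=-c$. Let $I$ be the compact interval $\{h\ge c^2/8\}$. As long as $u\in I$ and $v_\zeta\le-c/2$, we have $W\le CW_0e^{-\gamma c\zeta}$ for a constant $C$. Hence
\[
-c\le v_\zeta\le-c+CW_0/c,\qquad h(u)\ge c^2/4-CW_0 .
\]
For small $W_0$ both conditions persist for all $\zeta\ge0$.

Suppose that $u$ were eventually monotone. It would converge to some $u_\infty\in I$. Since $u_{\zeta\zeta}$ is bounded, $u_\zeta\to0$, and so $h(u_\infty)\le c^2$. On the part of $I$ where $h\le c^2$, the function $|h_u|$ has a positive lower bound. For small $W_0$, then, $u_{\zeta\zeta}$ stays away from zero at late times. This contradicts $u_\zeta\to0$.
\end{proof}

\section{Conclusion}\label{s4}

We have determined the global dynamics of the coupled phantom model in curved FLRW space-time. For every nonzero coupling, each solution begins and ends at a critical point. Eternal cycles exist without the coupling, but any nonzero coupling removes them, and there are no chaotic recurrent solutions. Table \ref{t2} lists all attractors, including those at the bifurcation values. Corollary \ref{c1} replaces the local stability of the phantom-dominated point by a necessary and sufficient condition for almost global attraction. Curvature can change the generic fate: negative curvature can remove the attractor C, and positive curvature can create a coasting attractor.

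These results concern the homogeneous and isotropic classical system with constant $\lambda$ and $b$. They do not cover baryons, radiation or inhomogeneous perturbations, and they do not address the quantum instability of phantom fields. It would be natural to ask next whether the dividing orbit survives the addition of an uncoupled fluid.

\section*{Appendix}

\begin{center}\textbf{Eigenvalues at A, C, D and E}\end{center}

On $\kappa=0$, write $q=(\cos\psi,\sin\psi)$, so that $\psi'=q\wedge G$. At a critical point with $q=G/|G|$, the variations $\hat\psi$ and $\hat\theta$ obey
\[
\hat\psi'=-|G|\hat\psi+(q\wedge d)\hat\theta,\qquad
\hat\theta'=2\theta(1-\theta)(q\wedge d)\hat\psi+2(1-2\theta)(d\cdot q)\hat\theta .
\]
At C and E this system is triangular. At D we have $d\cdot q=0$ and $(q\wedge d)^2=|d|^2$. By \eqref{aux}, the curvature eigenvalue is $-2N\cdot q$ in each case. At A, Eq.~\eqref{open} gives the eigenvalue $-|\alpha_3|=-2$ for the angle. It gives $2(\alpha_i-\alpha_3)\cdot(1,0)$ for $\eta_1$ and $\eta_2$, that is $2$ and $-1$.

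\begin{center}\textbf{Eigenvalues at B and F$_p$}\end{center}

At F$_p$ we have $\alpha_3=(2\mu e-n)/r^2$, $G=(2\mu e-\kappa n)/r^2$ and $\kappa=1-p^2r^2$. Write the variation of $q$ as $(\xi_1e+\xi_2n)/r$. Then
\[
\xi_1'=p\kappa\,\xi_2,\qquad
\xi_2'=-2p\,\xi_1-2\mu p\,\xi_2-3r\,\hat\theta,\qquad
\hat\theta'=-6r\theta(1-\theta)\,\xi_2 .
\]
The characteristic polynomial is
\[
z\big[z^2+2\mu pz+2p^2\kappa-18r^2\theta(1-\theta)\big].
\]
Substituting $\theta=(1-p^2)/3$ gives the form stated in the text.

At B, for any $\Delta$, the first two equations hold on the face $\theta=0$ with $p=1$ and $\hat\theta=0$. The transverse eigenvalue is $2d\cdot e=2\Delta$. Measured per e-fold, and with $y$ in place of $\theta$, the eigenvalues at B are
\[
1+\frac\lambda b,\qquad -1\pm\sqrt{3-\frac4{b^2}} .
\]

\section*{Data availability statement}
This work uses neither data nor numerical computation.

\end{document}
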